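\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Automorphisms of Heegaard splittings]{Infinite order automorphisms of strongly irreducible Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the infinite order automorphisms of a strongly irreducible Heegaard splitting of any closed orientable 3-manifold by their Nielsen--Thurston components. We then show that the pseudo-Anosov case can occur alone. Every free group of finite positive rank is the mapping class group of a splitting of a hyperbolic 3-manifold whose non-trivial automorphisms are all pseudo-Anosov.
\end{abstract}

\maketitle

Let $(\Sigma,H^-,H^+)$ be a Heegaard splitting of a closed orientable 3-manifold $M$. Its \textit{mapping class group} $\Mod(M,\Sigma)$ consists of the orientation preserving homeomorphisms of $M$ that preserve each handlebody, up to isotopy through such maps. Restriction identifies it with the group of classes in $\Mod(\Sigma)$ that extend over both handlebodies. A \textit{meridian} of a handlebody is an essential curve in its boundary that bounds a disk in it. The splitting is \textit{strongly irreducible} if every meridian of $H^-$ crosses every meridian of $H^+$.

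Johnson and Rubinstein~\cite{JR} characterized the periodic elements of $\Mod(M,\Sigma)$. For $M$ hyperbolic and $\Sigma$ strongly irreducible, they also described the reducible elements. Each comes from an open book, a one-sided or a branched Heegaard surface, or else is periodic outside a certain submanifold. They left the pseudo-Anosov elements aside, and asked whether a splitting can have only pseudo-Anosov automorphisms.

Our first theorem makes no assumption on $M$ and describes how the pseudo-Anosov components sit in the handlebodies. Recall that every mapping class has a \textit{pure} power, which preserves each component of the complement of its reducing curves and is the identity or pseudo-Anosov there.

\begin{Thm}\label{classthm}
Let $\Sigma$ be a strongly irreducible Heegaard surface of genus at least two in a closed orientable 3-manifold, and let $\phi\in\Mod(M,\Sigma)$ be pure and of infinite order. If $\phi$ has no pseudo-Anosov component, it is a product of twists along disjoint tori and Klein bottles. Otherwise one of the following holds.
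\begin{enumerate}
\item[(a)] The pseudo-Anosov components are fibers of a submanifold of $M$, each component of which is a surface bundle over the circle or a union of two twisted interval bundles.
\item[(b)] A boundary curve of a pseudo-Anosov component is a meridian, and $\Sigma$ is induced by a one-sided or branched Heegaard surface.
\item[(c)] Some pseudo-Anosov component, possibly all of $\Sigma$, contains a non-peripheral meridian of one handlebody. It either contains a meridian of the other handlebody or is the horizontal boundary of a twisted interval bundle in it.
\end{enumerate}
\end{Thm}

One might hope that case (c) arises only from compositions of the other kinds of automorphism, as the pseudo-Anosov examples in~\cite{JR} do. Our main result shows that it can account for the whole group, and answers the question of Johnson and Rubinstein.

\begin{Thm}\label{mainthm}
For each $r\geq1$ there is a number $g(r)$, with $g(1)=3$, such that for every $g\geq g(r)$ some closed hyperbolic 3-manifold $M$ has a strongly irreducible Heegaard surface $\Sigma$ of genus $g$ for which $\Mod(M,\Sigma)$ is free of rank $r$ and every non-trivial element is pseudo-Anosov. This group is convex cocompact in $\Mod(\Sigma)$.
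\end{Thm}

The value $g(1)=3$ is optimal, because in genus one and two the hyperelliptic involution preserves every splitting. Since $\Mod(M)$ is finite, the isotopy trivial automorphisms form a finite index subgroup in these examples. We do not determine the least $g(r)$ for $r\geq2$, or whether a purely pseudo-Anosov $\Mod(M,\Sigma)$ must be free.

We prove Theorem~\ref{classthm} in Section~\ref{classsect}. Sections~\ref{modelsect} and~\ref{groupsect} reduce Theorem~\ref{mainthm} to the existence of certain configurations of curves, which we build in Sections~\ref{thetasect} and~\ref{ranksect}.

\section{The Mapping Class Group}

Namazi~\cite{Na} showed that $\Mod(M,\Sigma)$ is finite when the Hempel distance is large, and Johnson~\cite{Jo1} showed that distance four suffices. Iguchi~\cite{Ig} proved finite generation for strongly irreducible splittings of hyperbolic manifolds. Infinite groups of strongly irreducible splittings were computed by Johnson~\cite{Jo2} for open books and by Iguchi and Koda~\cite{IK} for twisted books. In those examples every element has a power fixing a curve of the binding. Long~\cite{Lo} found an irreducible splitting with a pseudo-Anosov automorphism.

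The preprint~\cite{Zo} argues that a pseudo-Anosov automorphism forces two opposite meridians to meet at most twice. Our examples have no such pair (Proposition~\ref{diskprop}), so that step does not hold in general.

Our construction moves a surgery curve back and forth across the Heegaard surface along annuli. It was suggested by the isotopies between vertical splittings of small Seifert fibered spaces~\cite{BCZ}. We order subsurfaces by Behrstock's inequality, as Clay, Leininger and Mangahas~\cite{CLM} do.

A \textit{domain} $W\subset\Sigma$ is a connected essential subsurface other than a pair of pants. We identify an annulus, and also its boundary, with its core. A multicurve \textit{cuts} $W$ if it has non-empty projection to the arc and curve graph of $W$, and otherwise \textit{misses} $W$. We write $d_W(\alpha,\beta)$ for the diameter of the union of the projections. Two domains \textit{overlap} if the boundary of each cuts the other. We use the following standard facts~\cite{MM,Be}.
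\begin{enumerate}
\item[(F1)] The distance $d_W(\alpha,\beta)$ is bounded in terms of the intersection number of $\alpha$ and $\beta$, independently of $W$. It exceeds a constant depending only on $\Sigma$ for only finitely many $W$.
\item[(F2)] There is a constant $B$ such that if $W,W'$ overlap and $c$ cuts $W'$ with $d_{W'}(c,\partial W)\geq B$, then $c$ cuts $W$ and $d_W(c,\partial W')\leq B$.
\item[(F3)] Let $\psi$ be supported on $Y$ and be pseudo-Anosov on $Y$, or a Dehn twist if $Y$ is an annulus. Then $\psi$ has positive translation length on the graph of $Y$. For fixed $\alpha,\beta$, the distance $d_W(\alpha,\psi^n\beta)$ is bounded independently of $n$ and of $W\neq Y$. In the pseudo-Anosov case we take $W$ non-annular.
\end{enumerate}

\section{Classifying automorphisms of infinite order}\label{classsect}

We recall a definition from~\cite{JR}. A \textit{branched Heegaard surface} is a union of handlebodies $G\subset M$ and a connected surface $S$, properly embedded in the exterior of $G$. It is required that $\partial S$ cross every meridian of $G$ and that the complement of $G\cup S$ consist of one or two handlebodies. The induced Heegaard surface bounds a neighborhood of the union of $G$ and a once-punctured copy of $S$. When $G$ is empty and $S$ is one-sided, $S$ is a \textit{one-sided Heegaard surface}.

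\begin{proof}[Proof of Theorem~\ref{classthm}]
Let $L$ be the canonical reducing system of $\phi$.

First suppose that $\phi$ is a multitwist. By Oertel~\cite{Oe} and McCullough~\cite[Theorems 1 and 2]{Mc}, in each handlebody every curve of $L$ bounds a disk or cobounds an incompressible annulus with another curve of $L$. Moreover, $\phi$ is there a product of twists along disjoint disks and annuli whose boundaries are parallel to curves of $L$. If $\ell\subset L$ were a meridian of one handlebody, it would lie on an essential annulus in the other. Boundary compressing this annulus would give a meridian disjoint from $\ell$, contradicting strong irreducibility. So only annuli occur.

Take parallel copies so that each annulus is twisted once. Join adjacent parallel ends whose twists have opposite signs, discarding closed components. A curve of $L$ with exponent $n$ now carries $|n|$ ends on each side. Matching them gives the required tori and Klein bottles.

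Next suppose that a pseudo-Anosov component $Y$ contains a meridian $\ell$, possibly peripheral, say of $H^-$. If $Y$ also contains a meridian of $H^+$, the two cross and (c) holds. Otherwise $Y$ is incompressible in $H^+$. Every meridian of $H^+$ crosses $\ell$ and so cuts $Y$. Iterating $\phi$ shows that these meridians have unbounded projection to $Y$. Under these conditions, Masur and Schleimer~\cite[Theorem 12.1]{MS} give an interval bundle $X\subset H^+$ with horizontal boundary in $\Sigma$, having $Y$ as a horizontal boundary component and a vertical boundary annulus $A$ parallel into $\Sigma$. Isotope $A$ into $\Sigma$.

Each essential arc of the base with both ends at $A$ lies under an essential disk of $H^+$, and this disk must cross $\ell$. If $\ell$ is non-peripheral and $X$ is a product, some such arc misses $\ell$. So in the non-peripheral case $X$ is twisted and (c) holds.

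If $\ell$ is peripheral, it must be the core of $A$. Let $G$ be the closure of $H^+\setminus X$, and let $S$ be the middle surface of $X$ capped by the disk that $\ell$ bounds in $H^-$. A meridian of $G$ missing $\partial S$ would be a meridian of $H^+$ missing $\ell$. The complement of $G\cup S$ is $H^-$ cut along a disk. If $G$ is empty then $S$ is one-sided, since otherwise $\Sigma$ would be stabilized. Thus (b) holds.

Finally suppose that no pseudo-Anosov component contains a meridian. Cut $H^\pm$ along a maximal family of disjoint, non-parallel essential disks that do not cross $L$. Their boundaries lie in $L$ or in identity components. Hence $\phi$ acts on the resulting manifold $H'$, with the same pseudo-Anosov components, and $\partial H'\setminus L$ is incompressible.

By Johannson's theorem~\cite[\S27]{Joh}, a power of $\phi$ is supported in the characteristic submanifold of $(H',\partial H'\setminus L)$. So each pseudo-Anosov component is a horizontal boundary component of an invariant interval bundle. If the bundle is a product, $\phi$ is pseudo-Anosov on its other end, which is therefore another such component. Gluing the bundles from the two sides gives (a).
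\end{proof}

\section{Splittings built from a graph}\label{modelsect}

Fix $r\geq1$ and an odd number $k\geq3$. Let $\Gamma$ be a wedge of $r$ cycles of length $2k$. Give each vertex $v$ a sign $\sigma(v)=\pm1$, with adjacent vertices having opposite signs. Give each pair of opposite edges in a cycle its own \textit{label} $j$.

Deleting the two edges labeled $j$ leaves two components. In each, the two endpoints of the deleted edges have the same sign, because $k$ is odd. Let $I_j$ be the set of vertices whose sign differs from that of the endpoints in their component. Then:
\begin{enumerate}
\item[(G1)] An edge labeled $j$ has no endpoint in $I_j$, and every other edge has exactly one.
\item[(G2)] If $x\neq v$ have the same sign, then $x\in I_j$ for the label $j$ of some edge at $v$.
\end{enumerate}
For (G2), use the first edge of a shortest path from $v$ to $x$.

A \textit{model} on a closed surface $\Sigma$ consists of pairwise disjoint non-annular domains $Y_j$, one for each label, a curve $w_\eps$ for each edge $\eps$, and handlebodies $V^\pm$ bounded by $\Sigma$, with the properties below. Here $\mu$ is the finite set of all the curves $\partial Y_j$, $w_\eps$ and the curves $e$ of (M2).
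\begin{enumerate}
\item[(M1)] The curve $w_\eps$ is disjoint from $Y_j$ if $\eps$ has label $j$, and crosses $\partial Y_j$ otherwise.
\item[(M2)] For distinct edges $\eps,\eps'$ at $v$, the curves $w_\eps,w_{\eps'}$ and a meridian $e$ of $V^{-\sigma(v)}$ bound a pair of pants. The curve $e$ is disjoint from every $Y_j$ with $v\in I_j$.
\item[(M3)] There is a constant $K_0$ such that, for each $v$ and each essential disk or annulus $F\subset V^{\sigma(v)}$, one of the following holds. Either $\partial F$ cuts $Y_j$ and $d_{Y_j}(\partial F,\mu)\leq K_0$ for some label $j$ at $v$, or $F$ is an annulus and $\partial F$ misses $Y_j$ for all labels $j$ at $v$.
\item[(M4)] For each of the $r$ cycles, every curve in $\Sigma$ cuts a $Y_j$ or a $w_\eps$ belonging to that cycle.
\item[(M5)] For some $v$, the identity is the only periodic mapping class that fixes every $Y_j$ and fixes $w_\eps$ for every edge $\eps$ at $v$.
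\item[(M6)] The space $H_1(V^-\cup V^+;\mathbb Z/2)$ has dimension at least three.
\end{enumerate}

\begin{Prop}\label{modelprop}
If $\Sigma$ carries a model, then it is a Heegaard surface with all the properties in Theorem~\ref{mainthm}.
\end{Prop}

The proof occupies this section and the next. Choose a pseudo-Anosov map of each $Y_j$, extended by the identity and acting trivially on $H_1(\Sigma;\mathbb Z/2)$. Enlarge $K_0$ so that it exceeds $B$, the diameter of every projection of $\mu$, and the constants in (F1) for disjoint curves and for finiteness. Let it also exceed the bounds in (F3) for curves in $\mu$, for the chosen maps and the twists about the $w_\eps$. Put $K=2K_0$ and take $N\geq100K$.

Let $\psi_j$ be powers of the chosen maps such that the numbers $L_j=d_{Y_j}(\mu,\psi_j\mu)$ are at least $N$ and differ pairwise by at least $N$. Let $t_\eps$ be the $n$th power of the Dehn twist about $w_\eps$. For an edge $\eps=vv'$ labeled $j$, put
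\[
g_{vv'}=(t_\eps\psi_j)^{\sigma(v)}.
\]
The two factors commute, and $g_{v'v}=g_{vv'}^{-1}$. Take $n$ even and so large that $d_{w_\eps}(\mu,g_{vv'}\mu)\geq N$ for all edges.

Let $T$ be the universal cover of $\Gamma$, with all notation pulled back. Define $\Phi_v\in\Mod(\Sigma)$ for vertices of $T$ by $\Phi_{v_0}=1$ at a base vertex and $\Phi_{v'}=\Phi_vg_{vv'}$. There is a homomorphism $\rho:\pi_1\Gamma\to\Mod(\Sigma)$ with $\Phi_{\gamma v}=\rho(\gamma)\Phi_v$. Set
\[
\alpha_v=\prod_{j:\,v\notin I_j}\psi_j,\qquad
\beta_v=\prod_{j:\,v\in I_j}\psi_j,\qquad
H_v=\Phi_v\,\alpha_v^{\sigma(v)}\,V^{\sigma(v)}.
\]

\begin{Lem}\label{welldef}
The handlebody $H_v$ depends only on $\sigma(v)$.
\end{Lem}

\begin{proof}
Let $\eps=vv'$ have label $j$, and write $\sigma=\sigma(v)$. By (G1), $\alpha_{v'}=\psi_j\beta_v$. Hence
\begin{equation}\label{neighbor}
H_{v'}=\Phi_v\,t_\eps^{\sigma}\,\beta_v^{-\sigma}\,V^{-\sigma}.
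\end{equation}
Let $\eps'=vv''$ be another edge. The curve $e$ of (M2) is fixed by $\beta_v$, so it is a meridian of $\beta_v^{-\sigma}V^{-\sigma}$. Capping the pair of pants with a disk gives an annulus in this handlebody from $w_\eps$ to $w_{\eps'}$. Twisting along it shows that $t_{\eps'}^{-\sigma}t_\eps^{\sigma}$ preserves the handlebody. Thus $H_{v'}=H_{v''}$.
\end{proof}

Call the two handlebodies $H^\pm$, and let $M=H^-\cup H^+$. Lemma~\ref{welldef} shows that $\rho$ takes values in $\Mod(M,\Sigma)$.

\section{Computing the group}\label{groupsect}

For an edge $\eps=uv$ of $T$ labeled $j$, put $\hat Y_\eps=\Phi_uY_j$ and $\hat w_\eps=\Phi_uw_\eps$. Using $v$ gives the same domains. If $W$ is either one, then $d_W(\Phi_u\mu,\Phi_v\mu)\geq N$.

Direct $\eps$ from $u$ to $v$. A multicurve $c$ that cuts $W$ is \textit{behind} $W$ if $d_W(c,\Phi_u\mu)\leq K$, and \textit{past} $W$ if $d_W(c,\Phi_v\mu)\leq K$. Reversing $\eps$ exchanges the two words. A multicurve behind $W$ and one past $W$ are at distance at least $N-2K$ in $W$, so they cross.

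A \textit{chain} along a directed geodesic $\ldots,\eps_1,\eps_2,\ldots$ in $T$ is a sequence $W_i\in\{\hat Y_{\eps_i},\hat w_{\eps_i}\}$ in which the two types alternate. Each geodesic has two chains. Consecutive terms overlap by (M1).

\begin{Lem}\label{chainlem}
Let $(W_i)$ be a chain.
\begin{enumerate}
\item If $c$ cuts $W_m$ and is not behind it, then $c$ is past $W_i$ for all $i<m$.
\item The multicurve $\partial W_m$ is past $W_i$ for $i<m$ and behind $W_i$ for $i>m$.
\item Along a ray, a multicurve is past only finitely many $W_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $v$ be the common vertex of $\eps_{m-1}$ and $\eps_m$. Both $\partial W_{m-1}$ and $\partial W_m$ lie in $\Phi_v\mu$. In (1) we have $d_{W_m}(c,\partial W_{m-1})>K_0$, so (F2) shows that $c$ is past $W_{m-1}$. Now induct.

Since $\partial W_m$ is past $W_{m-1}$, part (2) follows from (1) and its reverse. In particular the $W_i$ are distinct.

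If $c$ is past infinitely many terms along a ray, it is past all of them by (1). Then $d_{W_i}(c,\partial W_1)\geq N-2K$ for all $i>1$, contradicting (F1).
\end{proof}

\begin{Lem}\label{filllem}
For every line in $T$, the curves $\partial\hat Y_\eps$ along it fill $\Sigma$. For every $\gamma\neq1$, the map $\rho(\gamma)$ is pseudo-Anosov.
\end{Lem}

\begin{proof}
Suppose that a curve $c$ misses every $\hat Y_\eps$ and $\hat w_\eps$ along the line. Then $\Phi_v^{-1}c$ is the same curve for all vertices $v$ on the line. The image of the line contains a whole cycle of $\Gamma$, and this contradicts (M4).

So $c$ cuts a term of one of the two chains, and cannot be both behind it and past it. By Lemma~\ref{chainlem}(1), $c$ is past all earlier terms or behind all later terms. By Lemma~\ref{chainlem}(2), it crosses some $\partial\hat Y_\eps$.

Now take the line to be the axis of $\gamma$. The map $\rho(\gamma)$ translates each chain and respects the words behind and past. If a power of it fixed $c$, then $c$ would be past all terms of a chain or behind all terms. This contradicts Lemma~\ref{chainlem}(3). So $\rho(\gamma)$ has no periodic curve and is pseudo-Anosov.
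\end{proof}

The next statement controls all pairs of meridians at once.

\begin{Prop}\label{diskprop}
For any meridians $D^\pm$ of $H^\pm$, there is an edge $\eps$ of $T$, directed away from its positive end, such that $D^+$ is past $\hat Y_\eps$ and $D^-$ is behind it.
\end{Prop}

\begin{proof}
Fix a vertex $v$ of sign $\sigma$, and write $D^\sigma=\Phi_v\alpha_v^\sigma D_0$ with $D_0$ a meridian of $V^\sigma$. By (M3), there is an edge $\eps=vv'$, labeled $j$, such that $D_0$ cuts $Y_j$ and $d_{Y_j}(D_0,\mu)\leq K_0$. The maps $\alpha_v^\sigma$ and $g_{vv'}$ agree on $Y_j$. So $D^\sigma$ is past $\hat Y_\eps$ when $\eps$ is directed away from $v$. Draw an arrow from $v$ along $\eps$.

Do this at every vertex, and follow the arrows. If they traced out a ray, one of $D^\pm$ would be past infinitely many terms of a chain, contradicting Lemma~\ref{chainlem}(3). So some edge carries two opposite arrows.
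\end{proof}

It follows that $\Sigma$ is strongly irreducible, and hence that $M$ is irreducible. By (F1), taking $N$ large makes every intersection number between opposite meridians as large as we like.

\begin{Lem}\label{hyplem}
The manifold $M$ is hyperbolic.
\end{Lem}

\begin{proof}
Suppose that $M$ contains an incompressible torus. Since $\Sigma$ is strongly irreducible, the torus can be isotoped so that $\Sigma$ cuts it into essential annuli in $H^\pm$; see~\cite[\S3]{He}. Let $c$ be its intersection with $\Sigma$. Apply (M3) to all these annuli, as in the last proof. At each vertex $v$, either $c$ is past $\hat Y_\eps$ for an edge $\eps$ directed away from $v$, or $c$ misses $\hat Y_\eps$ for all edges at $v$. In the first case draw an arrow.

The arrows cannot trace a ray, and no edge carries two of them. So some vertex $v$ has no arrow. Let $v'$ be a neighbor of $v$. An arrow at $v'$ cannot lie along $v'v$, because $c$ misses $\hat Y_{vv'}$. If it lay along another edge $\eps'$, choose an edge $\eps\neq vv'$ at $v$. Lemma~\ref{chainlem}(1), applied to the chain $\hat Y_\eps,\hat w_{vv'},\hat Y_{\eps'}$, would show that $c$ cuts $\hat Y_\eps$. Hence $v'$ has no arrow either. By induction $c$ misses every $\hat Y_\eps$, contradicting Lemma~\ref{filllem}.

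By geometrization, $M$ is hyperbolic or is Seifert fibered over $S^2$ with at most three exceptional fibers. In the second case it has Heegaard genus at most two. But all our maps act trivially on $H_1(\Sigma;\mathbb Z/2)$, so $H_1(M;\mathbb Z/2)$ has dimension at least three by (M6).
\end{proof}

\begin{Lem}\label{ontolem}
The homomorphism $\rho$ maps onto $\Mod(M,\Sigma)$.
\end{Lem}

\begin{proof}
We first show that the domains $\hat Y_\eps$ determine $T$. Adjacent edges give distinct, disjoint domains. Consider a geodesic $\eps_1,\ldots,\eps_m$ with $m\geq3$. The multicurve $\partial\hat Y_{\eps_1}$ is behind $\hat w_{\eps_2}$. It is also behind $\hat w_{\eps_3}$. Indeed, let $v$ be the common vertex of $\eps_2$ and $\eps_3$, and $j$ the label of $\eps_1$. Then $\partial\hat Y_{\eps_1}=\Phi_vt_{\eps_2}^{\pm1}\partial Y_j$, and the claim follows from (M1), (F3) and the disjointness of $w_{\eps_2}$ and $w_{\eps_3}$. By Lemma~\ref{chainlem}(2), $\partial\hat Y_{\eps_m}$ is past $\hat w_{\eps_2}$ for $m$ odd and past $\hat w_{\eps_3}$ for $m$ even. So non-adjacent edges give domains whose boundaries cross.

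Let $f\in\Mod(M,\Sigma)$, and let $\eps=vv'$ have label $j$. Take curves $e,e'$ from (M2), for $\eps$ and a second edge at $v$ and at $v'$ respectively. By~\eqref{neighbor},
\[
D=\Phi_ve\qquad\text{and}\qquad D'=\Phi_{v'}e'=\Phi_v\psi_j^{\sigma(v)}e'
\]
are meridians of $H^{-\sigma(v)}$ and $H^{\sigma(v)}$. By (F3), $\hat Y_\eps$ is the only non-annular domain in which their distance can reach $N-2K$. So the edge given by Proposition~\ref{diskprop} for this pair is $\eps$, and the distance is within $2K$ of $L_j$. Applying the proposition to $fD$ and $fD'$ shows that $f\hat Y_\eps=\hat Y_{\eps^*}$ for some edge $\eps^*$. Comparing distances shows that $\eps^*$ has label $j$.

The same holds for $f^{-1}$. By the first paragraph, $f$ induces a label preserving automorphism $f_*$ of $T$.

This automorphism preserves signs. To see this, continue $\eps$ beyond $v'$ by edges $\eps_1,\eps_2$. Both $D'$ and $\partial\hat Y_{\eps_2}$ are past $\hat Y_\eps$. So in $\hat Y_{\eps^*}$, the meridian $fD'$ is within $2K$ of a multicurve that is past this domain in the direction away from $f_*v$. By Proposition~\ref{diskprop}, $fD'$ is itself past it in the direction away from the end of sign $\sigma(v)$. Hence $\sigma(f_*v)=\sigma(v)$.

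A vertex of $\Gamma$ is determined by its sign and the labels at it, so $f_*$ is a deck transformation. After composing with an element of the image of $\rho$, we may assume that $f$ fixes every $\hat Y_\eps$. It is then periodic, by Lemma~\ref{filllem}.

Let $\eps_-,\eps,\eps_+$ be consecutive edges, with $\eps=vv'$. The boundaries of $\hat Y_{\eps_-}$ and $\hat Y_{\eps_+}$ have the form $\Phi_v\partial Y_i$ and $\Phi_vt_\eps^{\pm1}\partial Y_{i'}$. By (F3) and Lemma~\ref{chainlem}(2), $\hat w_\eps$ is the unique annulus in which their distance is at least $N-2K$. So $f$ fixes every $\hat w_\eps$ and commutes with the twist about it.

For any label $i$, the domains $\Phi_vY_i$ and $\Phi_{v'}Y_i$ differ by a power of that twist. Since $f$ fixes $\Phi_vY_i$ for some $v$, it does so for all $v$. Now (M5) gives $f=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{modelprop}]
Lemmas~\ref{filllem} and~\ref{ontolem} show that $\Mod(M,\Sigma)\cong\pi_1\Gamma$ is free of rank $r$ and purely pseudo-Anosov. Proposition~\ref{diskprop} and Lemma~\ref{hyplem} give strong irreducibility and hyperbolicity.

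If $v_0$ and $\gamma v_0$ are $m$ edges apart, Lemma~\ref{chainlem}(2) gives $m-2$ distinct domains in which $\mu$ and $\rho(\gamma)\mu$ have distance at least $N-2K$. For large $N$, the distance formula~\cite{MM} shows that the group is undistorted. A finitely generated, undistorted, purely pseudo-Anosov subgroup is convex cocompact~\cite{BBKL}.
\end{proof}

\section{Theta graphs and cyclic groups}\label{thetasect}

All our models have the following form. There are points $p,q\in\Sigma$ and, for each vertex $x$ of $\Gamma$, an arc $a_x$ from $p$ to $q$ that meets $Y_j$ exactly when $x\in I_j$. Call a set of these arcs \textit{planar} if their interiors are disjoint and their cyclic orders at $p$ and $q$ are opposite. Their union then has a planar neighborhood. We require the arcs of each sign to be planar. We also require each $a_v$, together with the arcs of the neighbors of $v$, to be planar. For $\eps=vx$ put $w_\eps=a_v\cup a_x$.

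Compress $\Sigma$ along the boundary of a neighborhood of the arcs of sign $\sigma$, and fill the resulting sphere with a ball. In our examples the inner boundary of this compression body is connected. Filling it with a handlebody $U^\sigma$ gives $V^\sigma$. Then $a_x\cup a_y$ is a meridian of $V^\sigma$ whenever $x\neq y$ have sign $\sigma$. Together with (G1), this proves (M2).

For a fixed $v$ of sign $\sigma$, the curves $a_v\cup a_x$, for the other vertices $x$ of that sign, can be isotoped to be disjoint. They bound disks that cut $V^\sigma$ into a copy of $U^\sigma$. Each disk leaves two \textit{scars} in $\partial U^\sigma$, which we call twins. We always put curves in minimal position and remove circles of intersection with these disks.

Given finitely many essential curves in the inner boundary, we can choose $U^\sigma$ so that every meridian crosses all of them. This is clear in genus one. In higher genus there are curves arbitrarily far from the meridians of a given handlebody~\cite{He}. The mapping classes that are trivial on mod 2 homology have finitely many orbits of curves. So we can even obtain $U^\sigma$ from any given filling by such a mapping class.

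\begin{Prop}\label{rankone}
For $r=1$ and $k=3$, every surface of genus $g\geq3$ carries a model.
\end{Prop}

\begin{proof}
Attach one-holed surfaces $Y_1,Y_2,Y_3$, of genera $1,1,g-2$, to a pair of pants $\Pi$. Join two points $p,q\in\Pi$ to each of its boundary curves by six disjoint segments. Complete them to arcs $a_1,a_2,a_3$, with $b_i=a_i\cap Y_i$ a non-separating arc. These three arcs are planar.

Each vertex of the hexagon $\Gamma$ lies in exactly one $I_i$, and we assign it the arc $a_i$. For $\{i,j,l\}=\{1,2,3\}$, both edges labeled $i$ receive the curve $e_i=a_j\cup a_l$.

The inner boundary is obtained by gluing the three surfaces $Y_i\setminus b_i$, each of which has two boundary circles, in a cycle. So each $Y_i\setminus b_i$ contains a curve $\lambda_i$ that is essential in it. Choose $U$ so that every meridian crosses all three, and let $V^+=V^-=V$.

Conditions (M1), (M2) and (M6) are immediate. A curve missing all the $Y_i$ is a boundary curve of $\Pi$, which gives (M4). A periodic map fixing all the $Y_i$ preserves $\Pi$ and each of its boundary curves, so it is trivial. This gives (M5).

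For (M3), let the labels at $v$ be $1$ and $2$, the other cases being the same. Cut $V$ along disks $E_1,E_2$ bounded by $e_1,e_2$. The curve $e_2$ meets $Y_1$ in $b_1$ and misses $Y_2$, and symmetrically for $e_1$. Let $Z_1\subset\partial U$ be the union of $Y_1\setminus b_1$ and the scars of $E_2$, and define $Z_2$ similarly. Each $Z_i$ is connected and contains $\lambda_i$.

Let $F$ be an essential disk. Suppose first that it misses $E_1\cup E_2$. If $\partial F$ cuts $Y_1$ or $Y_2$, its projection there is bounded. If not, it misses $Z_1\cup Z_2$, so it bounds a disk in $\partial U$. That disk must contain a scar, and hence some $Z_i$, which is impossible.

Otherwise, an outermost subdisk of $F$ gives an arc $\omega\subset\partial F$ with both ends on one scar $s$, say of $E_1$. If $\omega$ meets $Y_1$, it contains a whole arc of $\partial F\cap Y_1$ disjoint from $b_1$, and we are done. If not, $\omega$ and a chord of $s$ form a curve missing $Z_1$. This curve bounds a disk $\Delta\subset\partial U$, which cannot contain $Z_1$. By minimal position $\Delta$ contains a scar, which can only be the twin $s'$ of $s$. Every arc of $\partial F$ leaving $s'$ then ends on $s$. Counting the ends of $\omega$, the scar $s$ carries more endpoints than $s'$. This is impossible for twins.

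Now let $F$ be an essential annulus. If $\partial F$ misses $e_1\cup e_2$, it has bounded projection to each of $Y_1,Y_2$ that it cuts, and (M3) holds. So suppose that it crosses $e_2$, say. The arcs of $F\cap E_2$ cut off at least two outermost subdisks of $E_2$. Choose one, taking it disjoint from $b_1$ if $\partial F$ misses $Y_1$.

Surgery along this subdisk gives a disk $D$ whose boundary is disjoint from $\partial F$. It is essential, because $F$ is essential and $\partial F$ meets $e_2$ minimally. By our choice, $\partial D$ misses each of $Y_1,Y_2$ that $\partial F$ misses. We have shown that $\partial D$ cuts one of them with bounded projection. So $\partial F$ does too.
\end{proof}

\section{Free groups of higher rank}\label{ranksect}

When $r>1$, the curves of each single cycle must fill a surface that also carries the other cycles. We arrange this by letting the arcs of opposite signs cross wherever they are allowed to.

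\begin{Prop}\label{highrank}
For any $r\geq1$ and $k=15$, every surface of sufficiently large genus carries a model.
\end{Prop}

\begin{proof}
Number the vertices along each cycle, starting with $0$ at the wedge point, and let $\nu(x)\in\mathbb Z/5$ be the residue of $x$. In each cycle, every residue occurs with both signs, and every residue occurs in each $I_j$.

\textit{The surface.} Let each $Y_j$, and two further pieces $\Pi_p\ni p$ and $\Pi_q\ni q$, be spheres with five boundary curves, or \textit{cuffs}, indexed by $\mathbb Z/5$. Glue all cuffs of index $\nu$ to a connected surface $Q_\nu$.

In $Y_j$ choose five disjoint seams, the seam $\nu$ joining cuffs $\nu$ and $\nu+2$. For each $x\in I_j$, draw ten consecutive parallel strands along seam $\nu(x)$. For every vertex $x$, draw a segment in $\Pi_p$ from $p$ to cuff $\nu(x)$, with disjoint interiors. Draw the mirror image of this picture in $\Pi_q$.

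The arc $a_x$ leaves $p$ along its segment. For each $j$ with $x\in I_j$, it runs back and forth along its ten strands in order. It then ends along its segment to $q$. To make the connections, start with each $Q_\nu$ planar, and attach a separate tube for each connecting arc to run over. Finally add any number, at least three, of unused handles to $Q_0$. This gives all sufficiently large genera.

The arcs are now planar. The arc $a_x$ meets only $Q_{\nu(x)}$ and $Q_{\nu(x)+2}$, so the arcs of adjacent vertices never meet the same $Q_\nu$.

Let $\theta$ be supported in the $Q_\nu$, be a high power of a pseudo-Anosov map on each, and act trivially on $H_1(\Sigma;\mathbb Z/2)$. Replace the positive arcs by their images under $\theta$. The planarity requirements of Section~\ref{thetasect} still hold. In each $Q_\nu$, every positive connecting arc is now at distance more than $10$ from every negative one.

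\textit{Conditions (M1), (M4) and (M5).} Each $w_\eps$ meets every piece in essential arcs, so it meets the cuffs minimally. This gives (M1).

Let $c$ be disjoint from all the $w_\eps$ of one cycle. These curves contain arcs of both signs in every $Q_\nu$, so $c$ cuts no $Q_\nu$. It therefore lies in one of the five-holed spheres and separates its cuffs. But the curves $w_\eps$ of the cycle run along all five seams of each $Y_j$, and they join cuffs $\nu$ and $\nu+1$ of $\Pi_p$ and $\Pi_q$ for all $\nu$. One of them must cross $c$. This proves (M4).

Let $v$ have exactly two neighbors $x,y$, and choose $j$ with $x,y\in I_j$. The curves $w_{vx}$ and $w_{vy}$ meet $Y_j$ along two seams that share one cuff. A periodic map fixing $Y_j$ and both curves therefore fixes three cuffs of the planar surface $Y_j$. It is trivial, which proves (M5).

\textit{The handlebodies.} The belt circle of each tube meets the arcs of the corresponding sign exactly once. So the inner boundaries are connected.

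Fix $v$, and let $E_x$ be the disk bounded by $e_x=a_v\cup a_x$. By (G2), $x\in I_j$ for some label $j$ at $v$, and $a_v$ misses $Y_j$. Take a segment $\tau_x\subset Y_j$ crossing the ten strands of $a_x$ in succession. Consecutive strands have opposite directions. So the nine arcs of $\tau_x$ between them become \textit{loops} in the inner boundary, five based at one scar of $E_x$ and four at its twin.

These loops are homologically independent. Indeed, the loop between two strands is homotopic to a curve running once over the tube that connects them. The belt circle of that tube and the belt circle of the first tube on $a_x$ each become an arc between the twin scars. Together they form a curve that has intersection number $\pm1$ with this loop and $0$ with the others.

Start with fillings in which the belt circles of three unused handles are meridians, using their $\theta$-images for the positive sign. As in Section~\ref{thetasect}, change the fillings by maps trivial on mod 2 homology, so that every meridian of $U^\sigma$ crosses every loop, for all $v$ of sign $\sigma$. The three belt circles give independent mod 2 classes that vanish in both $V^+$ and $V^-$. This proves (M6).

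\textit{Condition (M3).} Let $F\subset V^{\sigma(v)}$ be an essential disk or annulus, and write $U=U^{\sigma(v)}$ and $E=\bigcup E_x$. Suppose that, in each $Y_j$ with $j$ a label at $v$, its boundary $c$ has empty projection or has projection far from the seams. If $F$ is an annulus disjoint from $E$, then $c$ misses all these $Y_j$, as required. We show that every other case is impossible.

If $c$ misses $Y_j$, then $\tau_x$ is disjoint from $c$. If $c$ cuts $Y_j$, it crosses the seams essentially, and we may take $\tau_x\subset c$. Thus every loop is disjoint from $c$ or is one of the arcs into which $\partial E$ cuts $c$.

Let $R$ be a piece of $F$ cut along $E$ that is a disk meeting $E$ in at most two arcs. Its boundary misses the loops at every scar that it does not meet, and there are such scars. So $\partial R$ is not a meridian of $U$, and it bounds a disk $\Delta\subset\partial U$. The disk $\Delta$ contains no whole scar, since it would contain the loops at that scar.

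Because $F$ is essential and $c$ is in minimal position, $R$ must meet $E$ in exactly two arcs. For the same reason, $\Delta$ minus the scars is a band in $\Sigma$ with long sides in $c$ and ends in $\partial E$. It follows that $F$ is an annulus and that all its pieces are rectangles of this kind.

Each arc of $F\cap E_x$ divides $e_x$ into two arcs. The two adjacent bands lie on opposite sides of $e_x$, and each ends on one of these arcs. If they always end on the same arc, the bands fit together and $F$ is homotopic into $\Sigma$, relative to its boundary. Then $F$ is boundary parallel~\cite{Wa}, a contradiction.

So somewhere two adjacent bands end on complementary closed arcs of some $e_x$. One of these arcs contains at least five of the ten points of $\tau_x\cap e_x$. On the side where its band lies, at least three of those points are ends of loops. Thus two different loops enter the band. They do not cross $c$, so they stay in it. Either one of them is trivial or the two are parallel. This contradicts their independence and proves (M3).
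\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Apply Proposition~\ref{modelprop} to the models of Proposition~\ref{rankone} when $r=1$, and to those of Proposition~\ref{highrank} when $r\geq2$.
\end{proof}

\end{document}
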